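\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remarks}[theorem]{Remarks}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\tr}{\operatorname{tr}_N}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\pol}{\operatorname{pol}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\UN}{\mathrm{U}(N)}
\newcommand{\orb}{\mathrm{orb}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
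\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}
\title[Orbital free pressure of words]{Orbital free pressure of words and Fuglede--Kadison determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The orbital free entropy and the lower orbital free pressure are calculated, at all temperatures, for interactions given by $L^2$-independent words in arbitrary hyperlinear groups. For free families of words in Haar unitaries, this condition is necessary and sufficient for the sum formula and for independence of the choice of microstates. For an arbitrary family of words in Haar unitary matrices, the Shannon information at high precision, and hence the corresponding low temperature pressure, is expressed by the Fuglede--Kadison determinant of a Fox Jacobian.
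\end{abstract}

\maketitle

\section{Introduction}

The \emph{orbital free entropy} $\chi_\orb$ was introduced by Hiai, Miyamoto and Ueda \cite{HMU} as a microstate version of Voiculescu's free mutual information \cite{V2}, and was extended to arbitrary marginals in \cite{U1}. Hiai and Ueda \cite{HU} attached to it the \emph{orbital free pressure}, the growth rate at speed $N^2$ of
\begin{equation}\label{int}
\int_{\UN^n}\exp\bigl(-N^2\tr h(V_1\Xi_1V_1^*,\dots,V_n\Xi_nV_n^*)\bigr)\,dV_1\cdots dV_n .
\end{equation}
Here $h$ is a Hamiltonian and $\Xi_i$ is a tuple of matrices approximating the $i$th marginal. One takes the supremum over the $\Xi_i$. Taking the infimum instead gives what we call the \emph{lower pressure} \cite[Remark 2.5]{HU}.

Three questions run through this theory. The first, which motivated \cite{HU}, is how to calculate these quantities. The asymptotics of \eqref{int} are known for small $h$ \cite{CGM} and for some models governed by eigenvalues, such as two projections \cite{HP3} and the Harish-Chandra--Itzykson--Zuber integral \cite{GZ}. The second is whether the answer depends on the $\Xi_i$. It does not for hyperfinite marginals, and dependence is expected in general \cite[\S3]{U3}. The third is when the \emph{sum formula} $\chi(\bX_1,\dots,\bX_n)=\chi_\orb(\bX_1,\dots,\bX_n)+\sum_i\chi(\bX_i)$ holds. It does for single variables \cite{HMU}, but not always \cite{U2}. Since the microstate and microstate-free entropies can differ even when finite \cite{OA2,Je}, one cannot count on free Fisher information to answer these questions.

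The purpose of this paper is to answer them for interactions given by group words, with no smallness or convexity assumption. Let $\bu_1,\dots,\bu_n$ generate freely independent hyperlinear groups, let $w=(w_1,\dots,w_m)$ be words in them, and add one more marginal $\by=(w_1(\bu)v_1,\dots,w_m(\bu)v_m)$, where $\bu,v_1,\dots,v_m$ are free and the $v_j$ are unitaries. We call $w$ \emph{independent} if its Jacobian has von Neumann rank $m$. In this case we prove (Theorem \ref{Tchi}) that
$$
\chi_\orb(\bu_1,\dots,\bu_n,\by)=\sum_{j=1}^m\iint\log|\zeta-\zeta'|\,d\mu_{v_j}(\zeta)\,d\mu_{v_j}(\zeta')
$$
along every sequence of microstates, with upper and lower limits equal. We also calculate the lower pressure at all temperatures (Theorem \ref{Tpi}). For a free family of words in free Haar unitaries, independence is necessary as well as sufficient for each of the following: the sum formula, independence of the microstates, and Wasserstein closeness of the words in Haar unitary matrices to independent Haar unitary matrices (Theorem \ref{Tiff}). Any two non-commuting words satisfy it. The last criterion is a counterpart, at speed $N^2$, of the theorem of Puder and Parzanchevski on measure preserving words \cite{PP}; see \cite{MP} for word measures on $\UN$ at the level of moments.

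Our main result (Theorem \ref{Tmain}) treats an \emph{arbitrary} tuple $w$ in a free group. Among the subgroups containing $w$ and having the least possible rank $k$ there is a smallest one, which we call the \emph{hull}. Let $J$ be the Fox Jacobian of $w$ with respect to a basis of the hull. For Haar unitary matrices $\bU$ and Gaussian matrices $\bG$, the Shannon mutual information satisfies
\begin{equation}\label{main}
\frac1{N^2}\,I\bigl(\bU;\sqrt s\,w(\bU)+\bG\bigr)=\frac k2\log s+\frac k4+\log\Delta(J)+o(1)
\end{equation}
as $N\to\infty$ and then $s\to\infty$, where $\Delta$ is the Fuglede--Kadison determinant. Equivalently, this is the low temperature expansion of \eqref{int} along the microstates $\sqrt s\,w(\bU)+\bG$. It also determines the information in any finitely generated subgroup conditional on a smaller one (Corollary \ref{Ccond}).

The paper proceeds as follows. In \S2 we construct flows on unitary orbits that translate $w$ by a prescribed amount and distort the Haar measure by only $e^{o(N^2)}$. The vector fields are adapted from the trace-preserving flows in OpenAI's proof of the isomorphism of the free group factors \cite{OA1}; see also \cite{Sh2,V3}. Here we need their effect on volumes of matrices. The flows are applied to $\chi_\orb$ and the pressure in \S3, and the converse statements are proved in \S4. In \S5 we calculate the information in \eqref{main} when an approximation to $\bU$ is already known. Determinant class enters there as it does in the entropy bounds of Jung \cite{Ju} and Shlyakhtenko \cite{Sh1}. What remains is a global problem, because a word map can identify $e^{cN^2}$ distant points (Example \ref{Edet}). We solve it in \S6. The value $w(\bU)$ determines the tangent space to the image of $w$, this tangent space determines $g(\bU)$ for each $g$ in the Fourier support of its projection, and iteration reaches the whole hull. Formula \eqref{main} follows in \S7. The existence of the large $N$ limit for a general Hamiltonian is not settled here; see Remarks \ref{Rend}.

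We use the following notation. The normalized trace is $\tr$, and $\|\bA\|_2^2:=\sum_j\tr(A_j^*A_j)$. Operations on tuples are entrywise. The Haar probability measure on any power of $\UN$ is denoted by $\gamma$, and $\Ent$ is relative entropy with respect to $\gamma$. The \emph{law} of a tuple is the family of its $*$-moments. If $\cP$ is a set of laws, $\bW\in\cP$ means that the law of $\bW$ lies in $\cP$, and $\gamma(\cP)$ is the measure of the set of such unitary tuples of size $N$. The unitary free entropy \cite{HP2} is $\chi_u(\bv):=\inf_\cP\limsup_NN^{-2}\log\gamma(\cP)$, where $\cP$ runs over the neighborhoods of the law of $\bv$. A \emph{Haar family} is a tuple of free Haar unitaries. If a Haar family is free from an algebra, then multiplying its entries by unitaries of that algebra gives another Haar family free from it. Three standard facts will be used.
\begin{itemize}
\item[(AF)] Norm-bounded tuples of matrices that converge in law become asymptotically free, in probability, after conjugation by independent Haar unitaries. Independent Haar unitaries converge to a Haar family free from such tuples \cite{V1}.
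\item[(C)] There is an absolute constant $C$ such that
$$
\int|\phi-\gamma(\phi)|^2\,d\nu\le CN^{-2}(\Ent(\nu)+1)
$$
for every probability measure $\nu$ on $\UN^n$ and every $\phi$ that is $1$-Lipschitz for $\|\cdot\|_2$. This is concentration of measure \cite{MM} combined with the variational formula for $\Ent$.
\item[(LD)] The eigenvalue distribution of a Haar unitary satisfies the large deviation principle at speed $N^2$ with rate $-\Sigma(\mu)$, where $\Sigma(\mu):=\iint\log|\zeta-\zeta'|\,d\mu\,d\mu$ \cite{HP1}. Moreover \cite{GW,HP1},
$$
q_N(\beta):=\frac1{N^2}\log\int_{\UN}e^{\beta N^2\re\tr U}d\gamma
\ \longrightarrow\ q(\beta):=\begin{cases}\beta^2/4&(0\le\beta\le1),\\ \beta-\frac12\log\beta-\frac34&(\beta\ge1).\end{cases}
$$
\end{itemize}

\section{Independent words and flows on unitary orbits}

Let $G_1,\dots,G_n$ be finitely generated hyperlinear groups and $\Gamma:=G_1*\cdots*G_n$. Fix a finite generating tuple $\bu_i$ of $G_i$, regarded as a tuple of unitaries in $(L(\Gamma),\tau)$, and put $\bu:=(\bu_1,\dots,\bu_n)$. A \emph{system of microstates} is a sequence $\Xi=\Xi(N)=(\Xi_i(N))_{i=1}^n$ of tuples of $N\times N$ unitaries such that each $\Xi_i(N)$ converges in law to $\bu_i$. The size $N$ may run along any sequence tending to infinity. For $V\in\UN^n$ write $\Xi^V:=(V_i\Xi_iV_i^*)_{i=1}^n$.

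A \emph{word} is an element of the free group $\mathcal F$ having one letter for each entry of $\bu$. For $a=\sum_ga_gg\in\mathbb R\mathcal F$ and a unitary tuple $\bU$, define an operator on $M_N(\mathbb C)^{sa}$ by
$$
a[\bU]E:=\sum_ga_g\,g(\bU)Eg(\bU)^* .
$$
This is a $*$-representation of $\mathbb R\mathcal F$, and we extend it to matrices over $\mathbb R\mathcal F$. Let $\delta_i:\mathcal F\to\mathbb Z\mathcal F$ be determined by $\delta_i(gg')=\delta_ig+g\,\delta_ig'$, with $\delta_ic=1-c$ for the letters $c$ of the $i$th block and $\delta_ic=0$ for the others. This is the liberation derivation of \cite{V2} in group notation. By the Leibniz rule,
\begin{equation}\label{der}
\frac d{dt}\Big|_{t=0}g\bigl(\Xi^{e^{\ii tE}V}\bigr)=\ii\Bigl(\sum_{i=1}^n(\delta_ig)[\Xi^V]E_i\Bigr)g(\Xi^V).
\end{equation}

\begin{definition}
For $w=(w_1,\dots,w_m)\in\mathcal F^m$ let $D$ be the $m\times n$ matrix $(\delta_iw_j)_{j,i}$. We say that $w$ is \emph{independent} if the operator $D:\ell^2(\Gamma)^n\to\ell^2(\Gamma)^m$ has dense range.
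\end{definition}

If $w$ is independent, then $\|DT-1\|_2$, calculated over $L(\Gamma)$, can be made arbitrarily small with $T\in M_{n\times m}(\mathbb R\mathcal F)$. Indeed, for small $c>0$ the choice $T=cD^*\sum_{l<l_0}(1-cDD^*)^l$ gives $1-DT=(1-cDD^*)^{l_0}$, which tends strongly to $0$ as $l_0\to\infty$.

Fix any $T\in M_{n\times m}(\mathbb R\mathcal F)$. For a self-adjoint $m$-tuple $\bA$ with $\|A_j\|_\infty\le\pi$, let $\Phi_t^\bA$ be the flow on $\UN^n$ given by
\begin{equation}\label{flow}
\dot V_i=\ii\,(T[\Xi^V]\bA)_i\,V_i,\qquad1\le i\le n.
\end{equation}

\begin{lemma}\label{Ldiv}
The divergence of \eqref{flow} with respect to $\gamma$ is
\begin{equation}\label{div}
N^2\sum_{g,j}c_{g,j}\,\im\Bigl(\tr g(\Xi^V)\cdot\overline{\tr(g(\Xi^V)A_j)}\Bigr),
\end{equation}
where the sum is finite and the real numbers $c_{g,j}$ depend only on $T$.
\end{lemma}

\begin{proof}
Right-invariant vector fields are divergence free. Hence the divergence is the sum over $i$ of the traces of the maps sending $E$ to the derivative of $(T[\Xi^V]\bA)_i$ along $V_i\mapsto e^{\ii tE}V_i$. We omit $\Xi^V$ from the notation. The matrix $(T\bA)_i$ is a real combination of terms $B=g_1A_jg_1^*$. By \eqref{der} the derivative of $B$ is an integer combination of maps $E\mapsto\ii[g_2Eg_2^*,B]$. Since $E\mapsto XEY$ has trace $\Tr X\Tr Y$, such a map has trace $-2N^2\im(\tr g_2\cdot\overline{\tr(g_2B)})$. Now put $g=g_1^{-1}g_2g_1$.
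\end{proof}

Under $\gamma$, the terms of \eqref{div} that matter are products of two small factors. This makes Gronwall's lemma applicable.

\begin{lemma}\label{Lent}
Let $\Xi$ be a system of microstates and $\nu_t:=(\Phi_t^\bA)_*\gamma$. Then $\Ent(\nu_t)=o(N^2)$, uniformly in $\bA$ and $t\in[0,1]$.
\end{lemma}

\begin{proof}
If $g$ is trivial in $\Gamma$, it is a product of conjugates of relations of the $G_i$. Then $\|g(\Xi^V)-1\|_2\to0$ uniformly in $V$, and the corresponding terms of \eqref{div} are $o(N^2)$ because $\tr A_j$ is real. If $g$ is non-trivial in $\Gamma$, then the $\gamma$-mean of $\tr g(\Xi^V)$ tends to $0$ by (AF). By conjugation invariance the mean of $\tr(g(\Xi^V)A_j)$ is $\tr A_j$ times that mean. Both functions of $V$ have Lipschitz constants bounded independently of $N$ and $\bA$. Writing $\operatorname{div}$ for \eqref{div}, we get from (C)
$$
\Ent(\nu_t)=-\int_0^t\!\!\int\operatorname{div}\,d\nu_{t'}\,dt'\le o(N^2)+C_T\int_0^t\Ent(\nu_{t'})\,dt',
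$$
and the assertion follows.
\end{proof}

The next lemma passes from typical initial points to all microstates. We take $\arg$ with values in $(-\pi,\pi]$.

\begin{lemma}\label{Lflow}
Let $\bv$ be a unitary $m$-tuple and $\bz$ a Haar family of length $m$, with $\bu,\bv,\bz$ free. Suppose that deterministic unitary tuples $(\bU,\bW,\bZ)$, with $\bU=\Xi^V$, converge in law to $(\bu,\bv,\bz)$. Put $\bA:=\arg\bZ$ and $\bU(t):=\Xi^{\Phi_t^\bA(V)}$. Then
\begin{itemize}
\item[(1)] $(\bU(1),\bW)$ converges in law to $(\bu,\bv)${\rm;}
\item[(2)] the Jacobian of $\Phi_1^\bA$ at $V$ is $e^{o(N^2)}${\rm;}
\item[(3)] $\limsup_N\|w(\bU(1))-\bZ\,w(\bU)\|_2\le2\|DT-1\|_2$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\arg$ is bounded and almost everywhere continuous, $(\bU,\bW,\bA)$ converges to $(\bu,\bv,\ba)$ with $\ba:=\arg\bz$. We claim that $(\bU(t),\bW,\bA)$ has the same limit for every $t\in[0,1]$.

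The curve $\bU(t)$ consists of unitaries and solves the polynomial equation $\dot\bU_i=\ii[(T[\bU]\bA)_i,\bU_i]$. Euler's scheme therefore approximates $\bU(t)$ in operator norm, uniformly in $N$ and in the data, by $*$-polynomials in $(\bU,\bA)$. Thus the limit law at time $t$ exists and depends only on the limit law at time $0$. To identify it we may replace $V$ by a Haar distributed point, which by (AF) does not change the limit law at time $0$. Then $\Phi_t^\bA(V)$ has distribution $\nu_t$. By Lemma \ref{Lent} and (C), each moment has the same limit in probability under $\nu_t$ as under $\gamma$. This proves the claim and (1).

The logarithm of the Jacobian is the integral of \eqref{div} along the trajectory. Each term $\im(\tau(g)\overline{\tau(ga_j)})$ vanishes, so (2) follows from the claim by bounded convergence. By \eqref{der},
$$
\frac d{dt}\bigl(e^{-\ii t\bA}w(\bU(t))\bigr)=\ii e^{-\ii t\bA}\bigl((DT-1)[\bU(t)]\bA\bigr)w(\bU(t)).
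$$
Hence the upper limit in (3) is at most $\|(DT-1)[\bu]\ba\|_2$. The elements $ga_jg^{-1}$, $g\in\Gamma$, $1\le j\le m$, are orthogonal of norm $\pi/\sqrt3<2$, which gives (3).
\end{proof}

\begin{theorem}\label{Tequi}
Let $w$ be independent, $\Xi$ a system of microstates and $V$ Haar distributed. Then $w(\Xi^V)$ can be coupled with a Haar distributed $\bZ'\in\UN^m$ so that $\E\|w(\Xi^V)-\bZ'\|_2\to0$. In particular, $w(\bu)$ is a Haar family.
\end{theorem}

\begin{proof}
Choose $T$ with $\|DT-1\|_2<\varepsilon$. Let $\bZ$ be Haar distributed and independent of $V$, and put $V':=\Phi_1^{\arg\bZ}(V)$. The tuple $\bZ\,w(\Xi^V)$ is Haar distributed. Lemma \ref{Lflow}\,(3), applied along almost surely convergent subsequences, gives
$$
\limsup_N\E\|w(\Xi^{V'})-\bZ\,w(\Xi^V)\|_2\le2\varepsilon .
$$
By Lemma \ref{Lent} and (C), applied conditionally on $\bZ$, we have $\E\phi(w(\Xi^{V'}))-\E\phi(w(\Xi^V))\to0$ uniformly over $1$-Lipschitz $\phi$. Since $\varepsilon$ is arbitrary, Kantorovich duality completes the proof.
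\end{proof}

\section{Orbital free entropy and pressure of independent words}

We keep the setting of \S2. Let $\bv$ be a unitary $m$-tuple free from $\bu$, and set $\by:=w(\bu)\bv$. Unitaries enter the framework of \cite{U1,HU} through their real and imaginary parts. A good microstate of a unitary is $\|\cdot\|_2$-close to a unitary, so only unitary microstates need be considered. By invariance of $\gamma$, the microstate $\bY$ of $\by$ need not be conjugated. The laws of $(\bu,\by)$ and $(\bu,\bv)$ determine each other continuously, so the sets of orbital microstates are
$$
\Omega(\Xi,\bY;\cO):=\{V\in\UN^n\mid(\Xi^V,w(\Xi^V)^*\bY)\in\cO\},
$$
where $\cO$ is a neighborhood of the law of $(\bu,\bv)$. For systems of microstates $\Xi$ and $\bY$ put, as in \cite[\S3]{U3},
$$
\chi_\orb(\bu_1,\dots,\bu_n,\by\mid\Xi,\bY):=\inf_\cO\limsup_{N\to\infty}\frac1{N^2}\log\gamma(\Omega(\Xi,\bY;\cO)).
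$$
The orbital free entropy $\chi_\orb(\bu_1,\dots,\bu_n,\by)$ is obtained by taking the supremum over all $\Xi,\bY$ of size $N$ before the upper limit.

\begin{theorem}\label{Tchi}
If $w$ is independent, then for all systems of microstates $\Xi,\bY$, indexed by $N\in\mathbb N$,
$$
\chi_\orb(\bu_1,\dots,\bu_n,\by\mid\Xi,\bY)=\chi_\orb(\bu_1,\dots,\bu_n,\by)=\chi_u(\bv).
$$
The same holds with $\liminf$ in all three definitions. If $v_1,\dots,v_m$ are free, then all six quantities equal $\sum_j\Sigma(\mu_{v_j})$.
\end{theorem}

\begin{proof}
Let $\cO$ and $\delta>0$ be given, and let $\bz$ be as in Lemma \ref{Lflow}. We first find a neighborhood $\cQ$ of the law of $(\bu,\bv,\bz)$ such that, for all $N$ and all unitary tuples $\Xi,\bY,\bZ$,
\begin{equation}\label{move}
\gamma(\Omega(\Xi,\bZ\bY;\cO))\ge e^{-\delta N^2}\gamma\{V\mid(\Xi^V,w(\Xi^V)^*\bY,\bZ)\in\cQ\}.
\end{equation}
With $\bU=\Xi^V$ and $\bW=w(\bU)^*\bY$ we have
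$$
\|w(\bU(1))^*\bZ\bY-\bW\|_2=\|w(\bU(1))-\bZ\,w(\bU)\|_2 .
$$
Fix $T$ with $\|DT-1\|_2$ sufficiently small in terms of $\cO$. For small enough $\cQ$, the diffeomorphism $\Phi_1^{\arg\bZ}$ maps the set on the right of \eqref{move} into the set on the left, with Jacobian at least $e^{-\delta N^2}$. Indeed, a sequence of exceptions for shrinking $\cQ$ would contradict Lemma \ref{Lflow}. This proves \eqref{move}.

For the upper bound, let $\cP$ be a neighborhood of the law of $\bv$. Take for $\cO$ the set of laws whose second marginal lies in $\cP$, and integrate \eqref{move} over $\bZ$. The left side becomes $\gamma(\cP)$. By (AF) there is a neighborhood $\cO'$ of the law of $(\bu,\bv)$ such that, for large $N$ and every $(\bU,\bW)\in\cO'$, at least half of the $\bZ$ satisfy $(\bU,\bW,\bZ)\in\cQ$. Thus, for large $N$,
\begin{equation}\label{up}
\sup_{\Xi,\bY}\gamma(\Omega(\Xi,\bY;\cO'))\le2e^{\delta N^2}\gamma(\cP).
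\end{equation}

For the lower bound, let $\cO$ be arbitrary and let $\Xi,\bY$ be systems of microstates. Apply \eqref{move} to $(\bY',\bY\bY'^*)$ in place of $(\bY,\bZ)$, integrate over $\bY'$, and substitute $\bY'=w(\Xi^V)\bW$. This gives
$$
\gamma(\Omega(\Xi,\bY;\cO))\ge e^{-\delta N^2}\gamma\{(V,\bW)\mid(\Xi^V,\bW,\bY\bW^*w(\Xi^V)^*)\in\cQ\}.
$$
By Theorem \ref{Tequi}, $\by$ is a Haar family. Condition $\bW$ to lie in a small neighborhood $\cP$ of the law of $\bv$; its distribution remains conjugation invariant. By (AF), for large $N$ and with probability at least $1/2$, the law of $(\Xi^V,\bW,\bY)$ is then as close as we wish to that of $(\bu,\bv,\bz)$. The latter law is unchanged when $\bz$ is replaced by $\bz\bv^*w(\bu)^*$. Hence, for small $\cP$ and large $N$,
\begin{equation}\label{low}
\gamma(\Omega(\Xi,\bY;\cO))\ge\tfrac12e^{-\delta N^2}\gamma(\cP).
\end{equation}
Inequalities \eqref{up} and \eqref{low} prove the first two assertions. The last follows from (AF) and (LD).
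\end{proof}

For a self-adjoint $*$-polynomial $h$ in $(\bu,\by)$ and a self-adjoint $*$-polynomial $f$ in $m$ unitaries, put
$$
\pi_N(h:\Xi,\bY):=\frac1{N^2}\log\int e^{-N^2\tr h(\Xi^V,\bY)}d\gamma(V),\qquad
p_N(f):=\frac1{N^2}\log\int e^{-N^2\tr f}d\gamma .
$$

\begin{theorem}\label{Tpi}
Let $w$ be independent, let the marginal $\by$ be a Haar family, and let $h=f(w(\bu)^*\by)$. For every system of microstates $\Xi$ the following hold{\rm:}
\begin{itemize}
\item[(1)] $\liminf_N\bigl(\pi_N(h:\Xi,\bY)-p_N(f)\bigr)\ge0$ for every system of microstates $\bY$.
\item[(2)] $\pi_N(h:\Xi,\bY)-p_N(f)\to0$ almost surely if $\bY$ is Haar distributed.
\end{itemize}
In particular, if $f=\sum_jf_j(v_j)$, then the almost sure limit of $\pi_N(h:\Xi,\bY)$ exists, and both it and the lower pressure of $h$ are equal to
$$
\sum_{j=1}^m\max_\mu\Bigl\{\Sigma(\mu)-\int f_j\,d\mu\Bigr\}.
$$
\end{theorem}

\begin{proof}
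(1) Pass to a subsequence realizing the lower limit. Under the Gibbs measure of $f$, the law of $\bW\in\UN^m$ is a random point of a compact metrizable space. Along a further subsequence its distribution converges. Choose $\bv$ with law in the support of the limit. Every neighborhood $\cP$ of this law has Gibbs measure bounded away from $0$ for large $N$. Hence, for small $\cP$,
$$
N^{-2}\log\gamma(\cP)\ge p_N(f)+\tau(f(\bv))-\delta-o(1).
$$
For small $\cO$ we have $\tr h\le\tau(f(\bv))+\delta$ on $\Omega(\Xi,\bY;\cO)$. Now \eqref{low} gives $\pi_N(h:\Xi,\bY)\ge p_N(f)-3\delta-o(1)$.

(2) The mean of $\exp(N^2\pi_N(h:\Xi,\bY))$ is $\exp(N^2p_N(f))$. Markov's inequality and the Borel--Cantelli lemma give the upper bound. The lower bound is (1), since $\bY$ is almost surely a system of microstates. The last assertion follows from (1), (2) and (LD).
\end{proof}

\section{Free groups and the sum formula}

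From now on $G_i=\mathbb Z$ for all $i$. Thus $\Gamma=\mathcal F=:F$ is free with basis $x=(x_1,\dots,x_n)$, and $\bu=(u_1,\dots,u_n)$ is a Haar family. The Fox derivatives are defined by $\partial_i(gg')=\partial_ig+g\,\partial_ig'$ and $\partial_ix_j=\delta_{ij}$, and the \emph{Fox Jacobian} of $w$ is $J_w:=(\partial_iw_j)_{j,i}$. Let $P_w\in M_m(L(F))$ be its range projection and $\rk J_w:=(\Tr\otimes\tau)(P_w)$. Since $D=J_w\operatorname{diag}(1-x_i)$, the tuple $w$ is independent if and only if $P_w=1$.

A finitely generated subgroup $H\le F$ is \emph{compressed} if it is contained in no subgroup of smaller rank. It is \emph{inert} if $\rk(H\cap L)\le\rk L$ for all finitely generated $L\le F$. We use the following results of Jaikin-Zapirain.

\begin{theorem}[\cite{JZ}]\label{TJZ}
Let $w$ generate $H$, and let $k$ be the least rank of a subgroup of $F$ containing $H$.
\begin{itemize}
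\item[(1)] $\rk J_w=k$.
\item[(2)] The subgroups of rank $k$ containing $H$ form a finite family closed under intersection.
\item[(3)] $H$ is compressed if and only if it is inert.
\end{itemize}
\end{theorem}

Parts (2) and (3) are Corollaries 1.5 and 1.2 of \cite{JZ}; the finiteness is Takahasi's theorem. For (1), the $L^2$-closure of $H$ given by \cite[Theorem 1.1]{JZ} is the largest member of the family in (2). It is compressed, hence $L^2$-independent by \cite[Corollary 1.2]{JZ}, and its Jacobian has the same rank as $J_w$.

\begin{definition}
The \emph{hull} $\widehat H$ of $H$ is the smallest subgroup of rank $k$ containing $H$.
\end{definition}

The hull is compressed, so each of its bases is independent.

\begin{theorem}\label{Tiff}
Let $w$ be a free basis of a subgroup $H\le F$, and write $\by=w(\bu)\bv$ with $\bv$ free from $\bu$. The following are equivalent{\rm:}
\begin{itemize}
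\item[(i)] $H$ is compressed{\rm;} equivalently, $w$ is independent.
\item[(ii)] For Haar distributed $\bU\in\UN^n$, the tuple $w(\bU)$ can be coupled with a Haar distributed $\bZ\in\UN^m$ so that $\E\|w(\bU)-\bZ\|_2\to0$.
\item[(iii)] For every $\bv$, $\chi_\orb(u_1,\dots,u_n,\by\mid\Xi,\bY)$ equals $\chi_\orb(u_1,\dots,u_n,\by)$ for all systems of microstates $\Xi,\bY$ indexed by $\mathbb N$.
\item[(iv)] For every $\bv$,
$$
\chi_u(\bu,\by)=\chi_\orb(u_1,\dots,u_n,\by)+\sum_{i=1}^n\chi_u(u_i)+\chi_u(\by).
$$
\item[(v)] For every $\beta\ge0$, the lower pressure of $-\beta\sum_j\re(w_j(\bu)^*y_j)$ is $m\,q(\beta)$.
\end{itemize}
\end{theorem}

\begin{proof}
Since $\by$ is a Haar family, $\chi_u(u_i)=\chi_u(\by)=0$. Also $\chi_u(\bu,\by)=\chi_u(\bu,\bv)=\chi_u(\bv)$ by invariance of $\gamma$ and (AF). Hence (i) implies (iii)--(v) by \S3. For (ii), write $\bU=\Xi^V$ with $\Xi,V$ independent and Haar distributed, and apply Theorem \ref{Tequi} conditionally on $\Xi$.

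Suppose now that $k<m$. Then $w(\UN^n)$ lies in the image of $\UN^k$ under a word map, whose Lipschitz constant is bounded independently of $N$. The group $\UN$ is covered by $(C/\varepsilon)^{N^2}$ balls of radius $\varepsilon$, and such a ball has measure at most $(C\varepsilon)^{N^2}$ \cite{Sz}. So the closed $2\sqrt m\,\varepsilon$-neighborhood $K_\varepsilon$ of $w(\UN^n)$ satisfies
$$
\gamma(K_\varepsilon)\le(C_w\varepsilon^{m-k})^{N^2}.
$$
Fix $\varepsilon$ with $C_w\varepsilon^{m-k}<1$. A Haar distributed $\bY$ almost surely lies outside $K_\varepsilon$ for large $N$. Thus (ii) fails. Moreover, the lower pressure in (v) is at most $m\beta(1-2\varepsilon^2)$, so (v) fails for large $\beta$.

Let the $v_j$ be free and uniformly distributed on the arc $\{e^{\ii t}:|t|\le\varepsilon\}$, so that $\chi_u(\bv)>-\infty$. For small $\cO$ the set $\Omega(\Xi,\bY;\cO)$ is empty unless $\bY\in K_\varepsilon$. On the other hand,
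$$
\int\gamma(\Omega(\Xi,\bY;\cO))\,d\gamma(\bY)=\gamma\{(V,\bW)\mid(\Xi^V,\bW)\in\cO\}\ge e^{N^2(\chi_u(\bv)-o(1))}.
$$
Therefore $\chi_\orb(u_1,\dots,u_n,\by)\ge\chi_u(\bv)-\log(C_w\varepsilon^{m-k})>\chi_u(\bv)$, while the entropy along Haar distributed $\bY$ is $-\infty$. So (iii) and (iv) fail.
\end{proof}

\begin{example}
Any two non-commuting words $w_1,w_2$ generate a compressed subgroup. Hence, for Haar distributed $Y_1,Y_2$ and every $\beta\ge0$, almost surely
$$
\lim_{N\to\infty}\frac1{N^2}\log\int\exp\Bigl(\beta N\re\Tr\bigl(w_1(\Xi^V)^*Y_1+w_2(\Xi^V)^*Y_2\bigr)\Bigr)d\gamma(V)=2q(\beta).
$$
Whatever the words are, there is exactly one phase transition, at $\beta=1$.
\end{example}

\section{Mutual information at high precision}

\subsection{Gaussian observations}
Let $\bU\in\UN^n$ be Haar distributed. A \emph{Gaussian tuple} $\bG$ has density proportional to $\exp(-N^2\|\bG\|_2^2/2)$ on tuples of complex matrices. Its distribution is invariant under multiplication by unitaries, and all moments of $\|G_j\|_\infty$ are bounded in $N$. For a real linear map $L$ we have $\E\|L(\im\bG)\|_2^2=N^{-2}\|L\|_\HS^2$. For tuples of words $w,w'$ put
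\begin{align*}
I_N(w,s)&:=N^{-2}I\bigl(\bU;\sqrt s\,w(\bU)+\bG\bigr),\\
I_N(w',\lambda\mid w,s)&:=N^{-2}I\bigl(\bU;\sqrt\lambda\,w'(\bU)+\bG'\bigm|\sqrt s\,w(\bU)+\bG\bigr),
\end{align*}
where $I$ is Shannon's mutual information and the noises are independent.

By \cite{GSV}, $\partial_sI_N(w,s)$ is half the least mean square error, in $\|\cdot\|_2$, in estimating $w(\bU)$ from the observation. The same holds in the presence of further observations. This error decreases when any precision increases, so the information is concave in each precision. Since the observations are conditionally independent given $\bU$, conditioning on more of them decreases conditional information. Hence $I_N(w',\lambda\mid w,s)$ decreases in $s$ and is subadditive under concatenation of tuples $w'$, and
\begin{equation}\label{tri}
I_N(w'',\lambda\mid w,s)\le I_N(w'',\lambda\mid w',t)+I_N(w',t\mid w,s).
\end{equation}
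The next lemma is a form of the Wasserstein continuity of entropy \cite{PW}.

\begin{lemma}\label{Lcont}
Let $\bX$ be a random tuple with $\|\bX\|_2=\rho$, and put $\psi_\bX(\bY):=N^{-2}\log\E\exp(N^2\re\langle\bX,\bY\rangle)$ for deterministic $\bY$. Then
\begin{equation}\label{psi}
N^{-2}I(\bX;\bX+\bG)=\rho^2-\E\,\psi_\bX(\bX+\bG).
\end{equation}
If also $\|\bX'\|_2=\rho$, the values of \eqref{psi} for $\bX$ and $\bX'$ differ by at most $\rho\,\E\|\bX-\bX'\|_2$.
\end{lemma}

\begin{proof}
The density of $\bX+\bG$ relative to that of $\bG$ is $\exp(N^2(\psi_\bX-\rho^2/2))$, which gives \eqref{psi}. Positivity of relative entropy gives $\E\psi_\bX(\bX+\bG)\ge\E\psi_{\bX'}(\bX+\bG)$. Since $\psi_{\bX'}$ is $\rho$-Lipschitz, the second assertion follows by symmetry.
\end{proof}

Together with Theorem \ref{Tiff}\,(ii), this yields the following reduction.

\begin{corollary}\label{Cred}
Let $w,w'$ lie in a compressed subgroup $K\le F$. For fixed $s,\lambda$, the quantities $I_N(w,s)$ and $I_N(w',\lambda\mid w,s)$ change by $o(1)$ as $N\to\infty$ if $K$ replaces $F$ as the ambient free group.
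\end{corollary}

Write $\pol X$ for the unitary part of an invertible matrix $X$. We have
\begin{equation}\label{pol}
\|\pol(1+B)-1-\ii\im B\|_\infty\le C\|B\|_\infty^2,
\end{equation}
by the binomial series when $\|B\|_\infty\le1/4$, and trivially otherwise.

\begin{lemma}\label{Lone}
$\lim_{s\to\infty}\limsup_N|I_N(x_1,s)-\frac12\log s-\frac14|=0$.
\end{lemma}

\begin{proof}
Write the observation as $Y=\sqrt s(1+B)U$ with $\sqrt sB$ Gaussian, and let $\hat U:=\pol Y$. By \eqref{pol}, $\E\|\hat U-U\|_2^2=s^{-1}+O(s^{-3/2})$. The variational formula for $\Ent$, applied to the conditional distribution of $U$, gives
$$
I_N(x_1,s)\ge s\,\E\re\tr(U\hat U^*)-q_N(s)=s-\tfrac12-q_N(s)+O(s^{-1/2}).
$$
The probability measure proportional to $e^{sN^2\re\tr V}d\gamma(V)$ has mean $q_N'(s)1$. By \eqref{psi} and Jensen's inequality for this measure,
$$
I_N(x_1,s)\le s-q_N(s)-s\bigl(\E\tr|1+B|-1\bigr)q_N'(s).
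$$
Here $q_N'(s)\to1-1/(2s)$ by convexity, and
$$
\tr|1+B|\ge\re\tr\bigl(e^{-\ii\im B}(1+B)\bigr)=1+\tr\re B+\tfrac12\|\im B\|_2^2+O(\|B\|_\infty^3).
$$
Thus $\limsup_NI_N(x_1,s)\le s-\frac12-q(s)+O(s^{-1/2})$. Now use the formula for $q$.
\end{proof}

\subsection{The local calculation}
Fix $w$ and write $J=J_w$. Let $\mu$ be the spectral measure of $J^*J$ for $\Tr\otimes\tau$, which has mass $n$. The Fuglede--Kadison determinant is defined by
$$
\log\Delta(J):=\frac12\int_{(0,\infty)}\log\xi\,d\mu(\xi).
$$
The integral is finite because $J$ has entries in $\mathbb ZF$ and $F$ is residually finite \cite[Chapter 13]{Lu}.

We observe both $\bX=\sqrt\lambda\,\bU+\bG'$ and $\bY=\sqrt s\,w(\bU)+\bG$. Put $\mathcal I_N(\lambda,s):=N^{-2}I(\bU;\bX,\bY)$. Let $e_x(\lambda,s)$ and $e_w(\lambda,s)$ be the least mean square errors in estimating $\bU$ and $w(\bU)$. Then $\partial_\lambda\mathcal I_N=e_x/2$ and $\partial_s\mathcal I_N=e_w/2$; in particular, the $\mathcal I_N$ are uniformly Lipschitz. Set
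$$
\alpha_N(\theta):=N^{-2}\,\E\Tr\bigl(1+\theta(J^*J)[\bU]\bigr)^{-1},\qquad\alpha(\theta):=\int\frac{d\mu(\xi)}{1+\theta\xi}.
$$
Since $N^{-2}\Tr g[\bU]=|\tr g(\bU)|^2$, the normalized mean spectral measure of $(J^*J)[\bU]$ tends to $\mu$ by (AF). Thus $\alpha_N\to\alpha$.

Below, $O(\varepsilon)$ denotes a random tuple whose mean square $\|\cdot\|_2$-norm is at most $C\varepsilon^2$, and $C$ depends only on $w$. Put
$$
P_\theta:=\theta JJ^*(1+\theta JJ^*)^{-1},
$$
and define $P_\theta[\bU]$ by the same function of $(JJ^*)[\bU]$.

\begin{lemma}\label{Llin}
Let $\lambda\ge1$, $0<s\le\lambda^2$, $\theta:=s/\lambda$ and $\hat\bU:=\pol\bX$. Then
\begin{equation}\label{ex}
\lambda\,e_x(\lambda,s)\le\alpha_N(\theta)+C(\sqrt s+\sqrt\lambda)/\lambda .
\end{equation}
Moreover, there is a function $\hat w$ of $(\bX,\bY)$ such that
\begin{gather}
s\,\E\|\hat w-w(\bU)\|_2^2\le n-\alpha_N(\theta)+C\sqrt s/\lambda,\label{ew}\\
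\sqrt s\,(\hat w-w(\bU))=\ii\bigl(P_\theta[\hat\bU]\im(\bG w(\hat\bU)^*)\bigr)w(\hat\bU)+O\bigl(\sqrt{\alpha_N(\theta)}+\sqrt s/\lambda\bigr).\label{what}
\end{gather}
\end{lemma}

\begin{proof}
Put $E:=-\im(\bG'\bU^*)$, $B:=\im(\bG w(\hat\bU)^*)$ and $\hat J:=J[\hat\bU]$. We have $\hat\bU=\pol(1+\bG'\bU^*/\sqrt\lambda)\bU$, and $\bG'\bU^*$ is independent of $\bU$. Hence $\hat\bU$ is Haar distributed and $\hat\bU,E,B$ are independent. The derivative of $w(e^{\ii tE}\hat\bU)$ at $t=0$ is $\ii(\hat JE)w(\hat\bU)$. By \eqref{pol} and Taylor's formula in operator norm,
$$
\bU\hat\bU^*=1+\ii E/\sqrt\lambda+O(1/\lambda),\qquad
w(\bU)w(\hat\bU)^*=1+\ii\hat JE/\sqrt\lambda+O(1/\lambda).
$$
Consequently $\im(\bY w(\hat\bU)^*)=\sqrt\theta\hat JE+B+O(\sqrt s/\lambda)$. Put
$$
R:=(1+\theta\hat J^*\hat J)^{-1},\quad
\hat E:=\sqrt\theta R\hat J^*\im(\bY w(\hat\bU)^*),\quad
M:=\sqrt\theta R\hat J^*B-RE .
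$$
The operators $\sqrt\theta R\hat J^*$ and $\theta\hat JR\hat J^*=P_\theta[\hat\bU]$ are contractions, so
$$
\hat E-E=M+O(\sqrt s/\lambda),\qquad\sqrt\theta\hat J(\hat E-E)=\sqrt\theta\hat JM+O(\sqrt s/\lambda).
$$
Given $\hat\bU$, the tuple $M$ is centered with covariance $N^{-2}R$. Hence $\E\|M\|_2^2=\alpha_N(\theta)$ and $\theta\,\E\|\hat JM\|_2^2=n-\alpha_N(\theta)$. The estimators
$$
(1+\ii\hat E/\sqrt\lambda)\hat\bU\qquad\text{and}\qquad\hat w:=(1+\ii\hat J\hat E/\sqrt\lambda)w(\hat\bU)
$$
now give \eqref{ex} and \eqref{ew}. Finally, $\theta\,\E\|\hat JRE\|_2^2=N^{-2}\E\Tr(R-R^2)\le\alpha_N(\theta)$, which gives \eqref{what}.
\end{proof}

\begin{proposition}\label{Ploc}
Let $L(\lambda,s):=\frac n4+\frac12\int\log(\lambda+s\xi)\,d\mu(\xi)$. There is a function $\eta$ with $\eta(\lambda)\to0$ as $\lambda\to\infty$ such that, for $\lambda\ge1$,
\begin{alignat*}{2}
\liminf_N\mathcal I_N(\lambda,s)&\ge L(\lambda,s)-\eta(\lambda)&\qquad&\text{for all }s\ge0,\\
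\limsup_N\mathcal I_N(\lambda,s)&\le L(\lambda,s)+\eta(\lambda)&&\text{for }0\le s\le\lambda^{3/2}.
\end{alignat*}
If $\rk J=n$, then for each fixed $\lambda\ge0$, as $s\to\infty$,
\begin{equation}\label{upper}
\limsup_N\mathcal I_N(\lambda,s)\le\frac n2\log s+\frac n4+\log\Delta(J)+o(1).
\end{equation}
\end{proposition}

\begin{proof}
The case $s=0$ is Lemma \ref{Lone}. Note that $2\lambda\,\partial_\lambda L=\alpha(s/\lambda)$ and $2s\,\partial_sL=n-\alpha(s/\lambda)$. Integrating \eqref{ew} against $ds/(2s)$ gives the upper bound, with an additional error $C\sqrt s/\lambda\le C\lambda^{-1/4}$.

For the lower bound put $\alpha_0:=\alpha-\mu(\{0\})$. For $t\ge\lambda$ we have $e_x(t,s)\le e_x(t,\min\{s,t^{3/2}\})$. Hence \eqref{ex} gives
$$
\limsup_Nt\,e_x(t,s)\le\alpha(s/t)+\alpha_0(\sqrt t)+Ct^{-1/4}.
$$
For $\Lambda>\lambda$ it follows that
$$
\limsup_N\bigl(\mathcal I_N(\Lambda,s)-\mathcal I_N(\lambda,s)\bigr)\le L(\Lambda,s)-L(\lambda,s)+\int_\lambda^\infty\bigl(\alpha_0(\sqrt t)+Ct^{-1/4}\bigr)\frac{dt}{2t}.
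$$
The last integral tends to $0$ as $\lambda\to\infty$, because
$$
\int_1^\infty\alpha_0(\theta)\frac{d\theta}\theta=\int_{(0,\infty)}\log(1+1/\xi)\,d\mu(\xi)<\infty .
$$
Now use $\mathcal I_N(\Lambda,s)\ge\mathcal I_N(\Lambda,0)$ and let $\Lambda\to\infty$; then $L(\Lambda,s)-L(\Lambda,0)\to0$ and the lower bound follows. Finally, \eqref{upper} follows from $\mathcal I_N(\lambda,s)\le\mathcal I_N(s^{2/3},s)$, valid for large $s$, and monotone convergence.
\end{proof}

\section{Recovery of the hull from tangent spaces}

It remains to remove the auxiliary observation $\bX$ from the lower bound of Proposition \ref{Ploc}.

\begin{definition}
We say that $w$ \emph{determines} $w'$, and write $w\succ w'$, if
$$
\lim_{s\to\infty}\limsup_NI_N(w',\kappa\mid w,s)=0\qquad\text{for every }\kappa>0 .
$$
\end{definition}

The relation is transitive by \eqref{tri}. By subadditivity, $w$ determines a tuple as soon as it determines each entry. If $g\in\langle w\rangle$, then $g(\bU)$ is estimated with mean square error $C_g/s$ by the corresponding word in $\pol\bY$, so $w\succ g$. It follows that $\{g\in F\mid w\succ g\}$ is a subgroup containing $w$.

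\begin{proposition}\label{Ptan}
Suppose that $\rk J_w=n$. If $g\in F$ has a non-zero Fourier coefficient $p_g$ in some entry $p$ of $P_w$, then $w\succ g$.
\end{proposition}

\begin{proof}
We use the notation of \S\S5.2. Fix a small $\varepsilon>0$. As $\mu(\{0\})=0$, we can fix $\theta$ with $\alpha(\theta)<\varepsilon$. Then also $\|P_w-P_\theta\|_2^2\le\alpha(\theta)<\varepsilon$. Throughout, $\lambda=s/\theta$ and $s\ge s_0$, where $s_0$ is sufficiently large in terms of $\varepsilon$ and $\theta$. The constants $C$ depend only on $w$.

\emph{Step 1{\rm:} at some precision, $\bX$ is of almost no help in estimating $w(\bU)$.} By \eqref{upper} there is $s_1>s_0$ such that $\mathcal I_N(0,s_1)<\frac12(n+\varepsilon)\log(s_1/s_0)$ for large $N$. Hence there is $s=s_N\in[s_0,s_1]$ with
\begin{equation}\label{e0}
s\,e_w(0,s)\le n+\varepsilon .
\end{equation}
The estimates of Proposition \ref{Ploc} are uniform on compact sets, since the $\mathcal I_N$ are uniformly Lipschitz. By concavity,
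\begin{align*}
\tfrac12\varepsilon s\,e_w(\lambda,s)&\ge\mathcal I_N(\lambda,(1+\varepsilon)s)-\mathcal I_N(\lambda,s)\\
&\ge\tfrac12(n-\varepsilon)\log(1+\varepsilon)-2\eta(\lambda)-o(1).
\end{align*}
We may assume $\eta(\lambda)\le\varepsilon^2$, so that for large $N$
\begin{equation}\label{e1}
s\,e_w(\lambda,s)\ge n-C\varepsilon .
\end{equation}
Let $\bar w(\bY):=\E[w(\bU)\mid\bY]$. By \eqref{ew}, \eqref{e0}, \eqref{e1} and Pythagoras' theorem, both $\bar w(\bY)$ and $\hat w$ are within $O(\sqrt{\varepsilon/s})$ of $\E[w(\bU)\mid\bX,\bY]$.

In \eqref{what} we may replace $\hat\bU$ by $\bU$. Indeed, $\|\hat U_i-U_i\|_\infty\le C\|G_i'\|_\infty/\sqrt\lambda$, and $P_\theta[\,\cdot\,]$ is $C\theta$-Lipschitz in operator norm, so the error is $O(\sqrt\varepsilon)$ for large $s_0$. We obtain
\begin{equation}\label{proj}
\sqrt s\,\bigl(\bar w(\bY)-w(\bU)\bigr)=\ii\bigl(P_\theta[\bU]\im(\bG w(\bU)^*)\bigr)w(\bU)+O(\sqrt\varepsilon).
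\end{equation}

\emph{Step 2{\rm:} the observation determines the tangent space.} Let $\bY_0:=\sqrt{2s}\,w(\bU)+\bG_0$ and $\bZ:=\pol\bY_0$. Let $\bS$ be a Gaussian tuple independent of everything else, and put
$$
\bY^\pm:=\frac{\bY_0\pm\bS\bZ}{\sqrt2}=\sqrt s\,w(\bU)+\frac{\bG_0\pm\bS\bZ}{\sqrt2}.
$$
The tuple $\bS\bZ$ is Gaussian and independent of $(\bU,\bG_0)$. So \eqref{proj} applies to both $\bY^+$ and $\bY^-$. Subtracting, and using $\|Z_j-w_j(\bU)\|_\infty\le C\|G_{0,j}\|_\infty/\sqrt s$, we get
$$
-\ii\sqrt{s/2}\,\bigl(\bar w(\bY^+)-\bar w(\bY^-)\bigr)\bZ^*=P_\theta[\bU]\im\bS+O(\sqrt\varepsilon).
$$
The left side is a function of $(\bY_0,\bS)$ alone. Let $\bU'$ be a conditionally independent copy of $\bU$ given $\bY_0$, with $\bS$ independent of $(\bU,\bU',\bY_0)$. The same identity holds with $\bU'$ on the right. Subtracting once more and averaging over $\bS$ gives
\begin{equation}\label{HS}
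N^{-2}\,\E\|P_\theta[\bU]-P_\theta[\bU']\|_\HS^2\le C\varepsilon .
\end{equation}

\emph{Step 3{\rm:} the tangent space determines $g(\bU)$.} Approximate $\xi\mapsto\theta\xi/(1+\theta\xi)$ within $\sqrt\varepsilon$ by a real polynomial $\varphi$, on an interval containing the spectra of $JJ^*$ and of all $(JJ^*)[\bU]$. Let $a=\sum_ca_cc\in\mathbb RF$ be the entry of $\varphi(JJ^*)$ in the position of $p$. Then \eqref{HS} holds with $a$ in place of $P_\theta$. Also $|a_g-p_g|\le C\sqrt\varepsilon$, so $|a_g|\ge|p_g|/2$ for small $\varepsilon$.

Define a finite rank operator on $M_N(\mathbb C)$ by
$$
\rho_\bU(X):=\sum_ca_c\tr(c(\bU)^*X)\,c(\bU).
$$
For unitaries $A,B$, the rank one projections onto $A$ and $B$ have Hilbert--Schmidt inner product $|\tr(A^*B)|^2$. The operators $\operatorname{Ad}A$ and $\operatorname{Ad}B$ have inner product $N^2|\tr(A^*B)|^2$. Therefore
$$
\E\|\rho_\bU-\rho_{\bU'}\|_\HS^2=N^{-2}\,\E\|a[\bU]-a[\bU']\|_\HS^2\le C\varepsilon .
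$$
By (AF), $\E\|\rho_\bU(g(\bU))-a_gg(\bU)\|_2^2\to0$. Let $\mathcal E$ be the range of $\rho_{\bU'}$, whose dimension is at most the size $d$ of the support of $a$. We have shown that
$$
\E\operatorname{dist}(g(\bU),\mathcal E)^2\le C\varepsilon/p_g^2+o(1).
$$

Conditioning on $\bU'$ in addition to $\bY_0$ does not change the distribution of $\bU$. Split the observation $\sqrt\kappa\,g(\bU)+G$ into its components in $\mathcal E$ and $\mathcal E^\perp$, whose noises are independent. The Gaussian capacity bound for each component gives
$$
I_N(g,\kappa\mid w,2s)\le\frac{d\log(1+\kappa N^2)}{N^2}+\frac\kappa2\,\E\operatorname{dist}(g(\bU),\mathcal E)^2 .
$$
Since $s\le s_1$ and $d$ does not depend on $N$, we conclude that
$$
\limsup_NI_N(g,\kappa\mid w,2s_1)\le C\kappa\varepsilon/p_g^2 .
$$
As $\varepsilon$ is arbitrary, $w\succ g$.
\end{proof}

The next lemma shows that Proposition \ref{Ptan} keeps producing new elements until an independent tuple is reached.

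\begin{lemma}\label{Lalg}
Let $K\le F$ be any subgroup and $b=(b_1,\dots,b_l)$ part of a free basis of $K$. If $P_b\in M_l(L(K))$, then $P_b=1$.
\end{lemma}

\begin{proof}
Choose representatives $t$ of the cosets $Kt$, including $t=1$. Write $J_b=\sum_tJ^tt$, a finite sum with $J^t\in M_{l\times n}(\mathbb ZK)$. We have $(1-P_b)J_b=0$, and the terms $(1-P_b)J^tt$ are supported on different cosets. Hence $(1-P_b)J^t=0$ for every $t$.

Let $\sigma:\mathbb ZF\to\mathbb ZK$ be the left $\mathbb ZK$-linear map with $\sigma(t)=1$ for all $t$. Applying $\sigma$ to Fox's identity $b_j-1=\sum_i(\partial_ib_j)(x_i-1)$ gives
$$
b_j-1=\sum_{t,i}J^t_{ji}\,(\sigma(tx_i)-1).
$$
The augmentation ideal of $\mathbb ZK$ is a free left module on the elements $c-1$, with $c$ in the basis of $K$. Taking the coordinates at $b_1-1,\dots,b_l-1$, we get $1=\sum_tJ^tM^t$ with $M^t\in M_{n\times l}(\mathbb ZK)$. Hence $1-P_b=0$.
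\end{proof}

\begin{theorem}\label{Thull}
If $w$ generates $H$, then $w$ determines every element of $\widehat H$.
\end{theorem}

\begin{proof}
By Corollary \ref{Cred} we may assume $\widehat H=F$. Then $\rk J_w=n$ by Theorem \ref{TJZ}\,(1). The subgroup $K:=\{g\mid w\succ g\}$ is free and contains $H$. Choose a finite part $b$ of a basis of $K$ with $H\le\langle b\rangle$. By the chain rule $J_w$ is a left multiple of $J_b$, so $\rk J_b=n$. Proposition \ref{Ptan} and transitivity show that the entries of $P_b$ are supported in $K$. By Lemma \ref{Lalg}, $P_b=1$, so $b$ has exactly $n$ entries. Thus $\langle b\rangle$ is a subgroup of least rank containing $H$. By the definition of the hull it is all of $F$.
\end{proof}

\section{The determinant formula}

For a tuple $w$ in a free group with basis $b$, let $J_{w/b}$ be the Fox Jacobian of $w$ with respect to $b$.

\begin{theorem}\label{Tmain}
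Let $w=(w_1,\dots,w_m)$ be any words in $F$, generating a non-trivial subgroup $H$, and let $b=(b_1,\dots,b_k)$ be a basis of $\widehat H$. Put
$$
\mathcal H(s):=\frac k2\log s+\frac k4+\log\Delta(J_{w/b}).
$$
\begin{itemize}
\item[(1)] $\displaystyle\lim_{s\to\infty}\limsup_{N\to\infty}|I_N(w,s)-\mathcal H(s)|=0$.
\item[(2)] Let $\Xi$ be any system of microstates of $u_1,\dots,u_n$, let $V_0$ be Haar distributed, and let $\bY:=\sqrt s\,w(\Xi^{V_0})+\bG$. For $h_s:=-\sqrt s\sum_j\re(w_j(\bu)^*y_j)$,
$$
\lim_{s\to\infty}\limsup_{N\to\infty}\bigl|\E\,\pi_N(h_s:\Xi,\bY)-ms+\mathcal H(s)\bigr|=0 .
$$
\end{itemize}
\end{theorem}

\begin{proof}
(1) By Corollary \ref{Cred} we may assume $b=x$, so that $\rk J_w=k=n$. The upper bound is \eqref{upper} with $\lambda=0$. For the lower bound fix $\lambda\ge1$. The chain rule gives
$$
I_N(w,s)=\mathcal I_N(\lambda,s)-I_N(x,\lambda\mid w,s).
$$
Since $L(\lambda,s)\ge\mathcal H(s)$, Proposition \ref{Ploc} gives $\liminf_N\mathcal I_N(\lambda,s)\ge\mathcal H(s)-\eta(\lambda)$. By Theorem \ref{Thull}, $\limsup_NI_N(x,\lambda\mid w,s)\to0$ as $s\to\infty$. Let $s\to\infty$ and then $\lambda\to\infty$.

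(2) With $\bX=\sqrt s\,w(\Xi^{V_0})$ we have $\pi_N(h_s:\Xi,\,\cdot\,)=\psi_\bX$. By Theorem \ref{Tequi} for the tuple $x$, we can couple $\Xi^{V_0}$ with $\bU$ at mean distance $o(1)$. Lemma \ref{Lcont} then gives $\E\pi_N(h_s:\Xi,\bY)=ms-I_N(w,s)+o(1)$ as $N\to\infty$.
\end{proof}

Let $H\le H'$ be non-trivial subgroups generated by finite tuples $w$ and $w'$. Then $\widehat H\le\widehat{H'}$. Indeed, $\widehat{H'}$ is inert, so $\widehat H\cap\widehat{H'}$ is a subgroup containing $H$ of rank at most $\rk\widehat H$.

\begin{corollary}\label{Ccond}
Let $b,b'$ be bases of $\widehat H,\widehat{H'}$. Then
$$
\lim_{\lambda\to\infty}\lim_{s\to\infty}\limsup_{N\to\infty}I_N(w',\lambda\mid w,s)=
\begin{cases}\log\Delta(J_{b/b'})&\text{if }\rk\widehat H=\rk\widehat{H'},\\+\infty&\text{otherwise},\end{cases}
$$
and the same holds with $\liminf$ in place of $\limsup$.
\end{corollary}

\begin{proof}
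By Theorem \ref{Thull}, $w$ and $b$ determine each other, and so do $w'$ and $b'$. By \eqref{tri} we may therefore take $w=b$ and $w'=b'$, and by Corollary \ref{Cred} also $b'=x$. Then $I_N(x,\lambda\mid b,s)=\mathcal I_N(\lambda,s)-I_N(b,s)$. By Theorem \ref{Tmain}, the last term is $\frac k2\log s+\frac k4+o(1)$, where $k=\rk\widehat H=\rk J_b$. As $s\to\infty$,
$$
L(\lambda,s)-\frac k2\log s-\frac k4\longrightarrow(n-k)\Bigl(\frac12\log\lambda+\frac14\Bigr)+\log\Delta(J_b).
$$
The lower bounds now follow from Proposition \ref{Ploc}, and the upper bound for $k=n$ from \eqref{upper}.
\end{proof}

\begin{example}\label{Edet}
Let $n=2$ and $w=(x_1,\,x_2x_1x_2x_1^2x_2)$. The Jacobian is triangular with diagonal entries $1$ and $1+c_1+c_2$, where $c_1=x_2x_1$ and $c_2=c_1^2x_1$ form a basis of $F$. Hence $\Delta(J_w)=2/\sqrt3$ by \cite{BA}. By Theorem \ref{Tiff}, $w(\bU)$ is close to a Haar distributed pair. By Corollary \ref{Ccond} it nevertheless leaves $N^2\log(2/\sqrt3)$ nats of information about $\bU$ undetermined. The Jacobian with respect to $x$ would thus give the wrong constant in Theorem \ref{Tmain}, and the passage to the hull is necessary.
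\end{example}

\begin{remarks}\label{Rend}
(1) If $w$ is a free basis of $H$, the limit law of the microstates $\bY$ in Theorem \ref{Tmain} depends only on $m$ and $s$. Their Shannon entropy nevertheless detects the rank of the hull and the determinant $\Delta(J_{w/b})$.

(2) For independent words we have obtained limits at all temperatures. For arbitrary words, Theorem \ref{Tmain} identifies the upper and lower limits in $N$ only up to an error that vanishes as $s\to\infty$. Theorem \ref{Tpi} calculates the lower and the almost sure pressure, and gives only a lower bound for the supremum over microstates. Whether the upper limits defining $\chi$ and $\chi_\orb$ can always be replaced by lower limits remains open.
\end{remarks}

\begin{thebibliography}{99}

\bibitem{BA} F.~Ben Aribi, Fuglede--Kadison determinants over free groups and Lehmer's constants, \emph{Confluentes Math.} {\bf 14} (2022), 3--22.

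\bibitem{CGM} B.~Collins, A.~Guionnet and E.~Maurel-Segala, Asymptotics of unitary and orthogonal matrix integrals, \emph{Adv. Math.} {\bf 222} (2009), 172--215.

\bibitem{GW} D.~J.~Gross and E.~Witten, Possible third-order phase transition in the large-$N$ lattice gauge theory, \emph{Phys. Rev. D} {\bf 21} (1980), 446--453.

\bibitem{GZ} A.~Guionnet and O.~Zeitouni, Large deviations asymptotics for spherical integrals, \emph{J. Funct. Anal.} {\bf 188} (2002), 461--515.

\bibitem{GSV} D.~Guo, S.~Shamai and S.~Verd\'u, Mutual information and minimum mean-square error in Gaussian channels, \emph{IEEE Trans. Inform. Theory} {\bf 51} (2005), 1261--1282.

\bibitem{HMU} F.~Hiai, T.~Miyamoto and Y.~Ueda, Orbital approach to microstate free entropy, \emph{Internat. J. Math.} {\bf 20} (2009), 227--273.

\bibitem{HP1} F.~Hiai and D.~Petz, A large deviation theorem for the empirical eigenvalue distribution of random unitary matrices, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 36} (2000), 71--85.

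\bibitem{HP2} F.~Hiai and D.~Petz, \emph{The Semicircle Law, Free Random Variables and Entropy}, Amer. Math. Soc., 2000.

\bibitem{HP3} F.~Hiai and D.~Petz, Large deviations for functions of two random projection matrices, \emph{Acta Sci. Math. (Szeged)} {\bf 72} (2006), 581--609.

\bibitem{HU} F.~Hiai and Y.~Ueda, Orbital free pressure and its Legendre transform, \emph{Comm. Math. Phys.} {\bf 334} (2015), 275--300.

\bibitem{JZ} A.~Jaikin-Zapirain, Free groups are $L^2$-subgroup rigid, arXiv:2403.09515.

\bibitem{Je} D.~Jekel, On counterexamples to the unification of free entropy, arXiv:2610.27243.

\bibitem{Ju} K.~Jung, The rank theorem and $L^2$-invariants in free entropy: global upper bounds, arXiv:1602.04726.

\bibitem{Lu} W.~L\"uck, \emph{$L^2$-Invariants: Theory and Applications to Geometry and $K$-Theory}, Springer, 2002.

\bibitem{MP} M.~Magee and D.~Puder, Matrix group integrals, surfaces, and mapping class groups I: $\mathrm U(n)$, \emph{Invent. Math.} {\bf 218} (2019), 341--411.

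\bibitem{MM} E.~Meckes and M.~Meckes, Spectral measures of powers of random matrices, \emph{Electron. Commun. Probab.} {\bf 18} (2013), no.~78.

\bibitem{OA1} OpenAI, An isomorphism of the free group factors, preprint, 2026, github.com/openai/math.

\bibitem{OA2} OpenAI, A finite-entropy separation of microstates and nonmicrostates free entropy, preprint, 2026, github.com/openai/math.

\bibitem{PW} Y.~Polyanskiy and Y.~Wu, Wasserstein continuity of entropy and outer bounds for interference channels, \emph{IEEE Trans. Inform. Theory} {\bf 62} (2016), 3992--4002.

\bibitem{PP} D.~Puder and O.~Parzanchevski, Measure preserving words are primitive, \emph{J. Amer. Math. Soc.} {\bf 28} (2015), 63--97.

\bibitem{Sh1} D.~Shlyakhtenko, Von Neumann algebras of sofic groups with $\beta_1^{(2)}=0$ are strongly $1$-bounded, \emph{J. Operator Theory} {\bf 85} (2021), 217--228.

\bibitem{Sh2} D.~Shlyakhtenko, On the isomorphism of semicircular algebras: free complementation in free group factors, arXiv:2610.19590.

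\bibitem{Sz} S.~J.~Szarek, Metric entropy of homogeneous spaces, \emph{Banach Center Publ.} {\bf 43} (1998), 395--410.

\bibitem{U1} Y.~Ueda, Orbital free entropy, revisited, \emph{Indiana Univ. Math. J.} {\bf 63} (2014), 551--577.

\bibitem{U2} Y.~Ueda, A remark on orbital free entropy, \emph{Arch. Math.} {\bf 108} (2017), 629--638.

\bibitem{U3} Y.~Ueda, Matrix liberation process II: Relation to orbital free entropy, \emph{Canad. J. Math.} {\bf 73} (2021), 493--541.

\bibitem{V1} D.~Voiculescu, A strengthened asymptotic freeness result for random matrices with applications to free entropy, \emph{Internat. Math. Res. Notices} (1998), 41--63.

\bibitem{V2} D.~Voiculescu, The analogues of entropy and of Fisher's information measure in free probability theory VI, \emph{Adv. Math.} {\bf 146} (1999), 101--166.

\bibitem{V3} D.~Voiculescu, Cyclomorphy, \emph{Int. Math. Res. Not.} (2002), 299--332.

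\end{thebibliography}

\end{document}
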